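\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand\Zb{\mathbb{Z}}
\newcommand\Rb{\mathbb{R}}
\newcommand\Cb{\mathbb{C}}
\newcommand\hf{\tfrac12}
\newcommand\re{\operatorname{Re}}
\newcommand\Res{\operatorname*{Res}}
\newcommand\br[2]{\left[\begin{array}{c}#1\\ #2\end{array}\right]}
\numberwithin{equation}{section}

\title{The hypergeometric kernel determinant via Jacobi functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotics of the hypergeometric kernel determinant,
which Lisovyy derived from the Painlev\'e~VI connection problem. The kernel is shown to
be a function of the P\"oschl-Teller operator, and its determinant is evaluated
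exactly as a ratio of two explicit convergent series. The first terms of these series
give the asymptotics, together with the conjectured Barnes function value of the
constant factor. The argument involves neither monodromy data nor Riemann-Hilbert
problems.
\end{abstract}

\maketitle

\section{Introduction}

A Fredholm determinant on a short interval can be expanded directly from its
definition. Its behavior on a long interval is harder to find, and the constant factor
is usually the hardest part. For the sine kernel, Dyson \cite{dyson} approached this
question through inverse scattering; the constant that bears his name was established
some thirty years later \cite{dikz,ehrhardt,krasovsky}.

We consider the same question for the determinant $D(t)$ of the hypergeometric kernel
of Borodin and Olshanski \cite{BO} on $L^2(0,t)$, $0<t<1$. It depends on four
parameters $z,z',w,w'$ and is a $\tau$-function of Painlev\'e~VI \cite{BD}. The main
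theorem of Lisovyy's paper \cite[Proposition~7]{L} states that, as $t\to1$,
\[
D(t)=C(1-t)^{zz'}\left[1+a^0(1-t)-a^+(1-t)^{1+z+z'}-a^-(1-t)^{1-z-z'}+\ldots\right]
\]
with explicit $a^0,a^\pm$, and gives a logarithmic version for $z+z'=0$. The value of
$C$ is the subject of \cite[Conjecture~8]{L}.

The proof in \cite{L} rests on Jimbo's asymptotic formula \cite{jimbo}. The monodromy
of $D(t)$ violates the hypotheses of that formula, and the necessary changes to Jimbo's
argument are indicated but not written out. Jimbo's formula has since been rederived by
Riemann-Hilbert methods in \cite{GL,ILP}, and the connection constant proposed in
\cite{ILT} was proved in \cite{ILP}. The connection theorem of \cite{ILP} assumes
generic monodromy, so that $D(t)$ can be reached from it only by a degeneration.

Here we take a linear and scalar route. In the variable $r$ given by $x=\tanh^2(r/2)$,
the kernel is an elementary function of a Schr\"odinger operator. If this function is
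replaced by a rational one, the determinant becomes a finite determinant of Wronskians,
which can be expanded by linear algebra. A limit then gives an exact formula for $D(t)$.
It implies \cite[Proposition~7]{L}, under weaker hypotheses and with a smaller error
term, as well as \cite[Conjecture~8]{L}. Apart from classical special function
identities and basic facts on trace class operators \cite{simon}, we only need the
Plancherel theorem for Jacobi functions.

Several ingredients have predecessors. Olshanski \cite{olsh} diagonalized the Whittaker
kernel by means of a Sturm-Liouville operator, and Proposition~\ref{diag} is the
hypergeometric analog of his result. Lemma~\ref{wron} is an instance of the reduction
of semi-separable kernels, for which see \cite{GM}. The series that we obtain are
Marchenko determinants, as in \cite{dyson}. The exact formula belongs to the family of
Geronimo-Case-Borodin-Okounkov identities \cite{BOk,GC}, whose Wiener-Hopf and Bessel
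members are treated in \cite{BC,BE2,gorbunov}. Cauchy products like those of
Appendix~A were evaluated in \cite{BE1}.

Sections~\ref{sdef} and~\ref{sjac} introduce $D(t)$ and the Jacobi functions.
The kernel is diagonalized in Section~\ref{sdiag}, and rational symbols are treated in
Section~\ref{srat}. The exact formula (Theorem~\ref{exact}) is proved in
Section~\ref{sexact} and the asymptotics (Theorem~\ref{main}) in Section~\ref{smain}.
Appendix~A evaluates the product that yields the constant.

\section{The determinant}\label{sdef}

We write $F={}_2F_1$ and denote by $G$ the Barnes function. The symbols
$\Gamma[\,\cdot\,]$ and $G[\,\cdot\,]$ stand for the product of values at the upper
arguments divided by the product of values at the lower ones. It is convenient to use
the coordinates
\[
s=\frac{z+z'}2,\qquad \delta=\frac{z-z'}2,\qquad u=\hf+s+w,\qquad v=\hf+s+w',
\]
and to set $\alpha=u+v-1=z+z'+w+w'$. With $\eta=x/(1-x)$, the hypergeometric kernel is
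\[
K(x,x')=\lambda\,\frac{A(x)B(x')-B(x)A(x')}{x'-x},\qquad x,x'\in(0,1),
\]
where
\begin{align*}
\lambda&=\frac{\sin\pi z\sin\pi z'}{\pi^2}\,
\Gamma\br{1+z+w,1+z+w',1+z'+w,1+z'+w'}{1+\alpha,2+\alpha},\\
A(x)&=x^{\alpha/2}(1-x)^{1/2-v}\,F(z+w',z'+w';\alpha;-\eta),\\
B(x)&=x^{\alpha/2}(1-x)^{1/2-v}\,\eta\,F(z+w'+1,z'+w'+1;\alpha+2;-\eta).
\end{align*}
As in \cite{L}, we always assume that
\begin{equation}\label{C}
\re\alpha>0,\qquad z+w,\ z+w',\ z'+w,\ z'+w'\notin\Zb_{<0}.\tag{C}
\end{equation}
The function $(xx')^{-\alpha/2}K(x,x')$ is analytic in $x,x'\in[0,1)$ and in the
parameters. By Hadamard's inequality, the Fredholm series
\[
D(t)=\det\bigl(1-K|_{(0,t)}\bigr)
\]
is therefore analytic in $t\in(0,1)$ and holomorphic in the parameters on the domain
\eqref{C}.

For complex parameters, $D(t)$ is specified in \cite{L} as the Painlev\'e~VI
$\tau$-function with $\boldsymbol\theta=(\alpha,z-z',0,w-w')$ which behaves as
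$1-\frac{\lambda}{1+\alpha}\,t^{1+\alpha}+O(t^{2+\alpha})$ when $t\to0$. This is the
same function. Indeed, the behavior at $0$ is given by the first terms of the Fredholm
series. Borodin and Deift \cite{BD} proved that the determinant satisfies the
corresponding $\sigma$-form of Painlev\'e~VI on a set of parameters containing
$0<z,z',w,w'<\frac12$. After clearing denominators, this equation is a polynomial
relation between $D$ and its derivatives, so it persists on \eqref{C}. Painlev\'e~VI
plays no further role.

We first work with the real parameters
\begin{equation}\label{R}
0<z'<z<\tfrac14,\qquad 0<w,w'<\tfrac14,\tag{R}
\end{equation}
for which $0<\delta<s<\frac14$, $\frac12<u,v<1$ and $0<\alpha<1$. This restriction is
in force in Sections~\ref{sjac}--\ref{srat} and is removed in Section~\ref{sexact}.

\section{Jacobi functions}\label{sjac}

Put $x=\tanh^2(r/2)$, so that $\eta=\sinh^2(r/2)$ and $dx/dr=x^{1/2}(1-x)$. The
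endpoint $x=t$ corresponds to $r=\ell$, where
\begin{equation}\label{q}
q:=e^{-\ell}=\frac{1-\sqrt t}{1+\sqrt t},\qquad 1-t=\frac{4q}{(1+q)^2}.
\end{equation}
The P\"oschl-Teller equation
\[
\varphi''=(V+k^2)\varphi,\qquad
V(r)=\frac{\alpha^2-\frac14}{4\sinh^2(r/2)}-\frac{(u-v)^2-\frac14}{4\cosh^2(r/2)},
\]
has a regular solution and a Jost solution,
\begin{align*}
\varphi_k(r)&=x^{\alpha/2+1/4}(1-x)^{-v}F(v+k,v-k;1+\alpha;-\eta),\\
\chi_k(r)&=e^{-kr}\sum\nolimits_{m\ge0}d_m(k)e^{-mr},\qquad d_0=1.
\end{align*}
The first is even and entire in $k$. As $r\to0$, one has
$\varphi_k=(r/2)^{1/2+\alpha}(1+O(r^2))$ and $\chi_k=O(r^{1/2-\alpha})$, and these
estimates may be differentiated. Gauss' connection formula reads
\begin{equation}\label{conn}
\varphi_k=c(k)\chi_{-k}+c(-k)\chi_k,\qquad
c(k)=4^{-k}\,\Gamma\br{1+\alpha,2k}{u+k,v+k}.
\end{equation}
Hence $W(\chi_k,\varphi_k)=2k\,c(k)$, where $W(f_1,f_2)=f_1f_2'-f_1'f_2$.

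Writing $V=\sum_{n\ge1}V_ne^{-nr}$, with $V_n=O(n)$, we have
$m(m+2k)d_m=\sum_{n=1}^mV_nd_{m-n}$. Thus $d_m(k)$ is rational and bounded at infinity,
and it has at most simple poles at $k=-y$, where
\[
y\in Y_0:=\{\hf,1,\tfrac32,\ldots\}.
\]
By induction, $d_m(k)=O(M^m)$ for every $M>1$, uniformly on any set where $|m+2k|/m$
is bounded below. Together with \eqref{conn} and Stirling's formula, this shows that
$\varphi_k(r)$ grows at most polynomially in $k$ in the strip $|\re k|\le1$, locally
uniformly in $r>0$.

Introduce the scattering function $S(k)=c(-k)/c(k)$. The reflection and duplication
formulas give
\begin{equation}\label{S}
S(k)=-\frac{2\sin\pi(u-k)\sin\pi(v-k)}{\sin2\pi k}\,
\Gamma\br{u+k,1-u+k,v+k,1-v+k}{k,k+\frac12,k+\frac12,k+1},
\end{equation}
and the gamma factor tends to $1$ as $\re k\to+\infty$. The poles of $S$ in $\re k>0$
are simple and lie in $Y_0$, and their residues $\rho_y$ are bounded. Since the left
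side of \eqref{conn} has no pole at $k=y$,
\begin{equation}\label{reschi}
\Res_{k=-y}\chi_k=\rho_y\,\chi_y,\qquad y\in Y_0.
\end{equation}

We use the classical Plancherel theorem for Jacobi functions in the following form
\cite[Section~2]{koorn}: \emph{for real $u,v>0$, the map
$f\mapsto\hat f(\kappa)=\int_0^\infty f\varphi_{i\kappa}\,dr$ extends to a unitary
operator from $L^2(\Rb_+,dr)$ onto $L^2(\Rb_+,d\nu)$, where
$d\nu=d\kappa/(2\pi|c(i\kappa)|^2)$.}

For a bounded even function $h$ on $i\Rb$, let $T[h]$ be the operator on
$L^2(\Rb_+,dr)$ which multiplies $\hat f(\kappa)$ by $h(i\kappa)$. Let $P$ be the
projection onto $L^2(0,\ell)$.

\begin{lem}\label{green}
For $b>0$, the operator $R_b=T[(b^2-k^2)^{-1}]$ has the kernel
\[
R_b(r,r')=\frac{\varphi_b(\min(r,r'))\,\chi_b(\max(r,r'))}{2b\,c(b)}.
\]
The operator $PR_bP$ is trace class, and its trace tends to $0$ as $b\to\infty$.
\end{lem}

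\begin{proof}
Apply this kernel to $f\in C_c^\infty(0,\infty)$. The result $U$ solves
$(V+b^2)U-U''=f$. It is proportional to $\varphi_b$ near $0$ and to $\chi_b$ near
$\infty$. Integrating by parts twice gives $\hat f=(b^2+\kappa^2)\hat U$, which is the
first claim. The operator $PR_bP$ is nonnegative and its kernel is continuous on
$[0,\ell]^2$, so it is trace class by Mercer's theorem. Its trace
$\int\|P\varphi_{i\kappa}\|^2(b^2+\kappa^2)^{-1}d\nu$ tends to $0$ by dominated
convergence.
\end{proof}

\section{Diagonalization of the kernel}\label{sdiag}

Define
\begin{equation}\label{g}
g(k)=\Gamma\br{\frac12+\delta+k,\frac12-\delta+k}{\frac12+s+k,\frac12-s+k},\qquad
g(k)g(-k)=\frac{\cos\pi(k+s)\cos\pi(k-s)}{\cos\pi(k+\delta)\cos\pi(k-\delta)}.
\end{equation}

\begin{prop}\label{diag}
The change of variable $x=\tanh^2(r/2)$ transforms $1-K$ into $T[g(k)g(-k)]$.
\end{prop}

\begin{proof}
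We have to identify $K$ with $T[f]$, where
\[
f(k)=1-g(k)g(-k)=\frac{\sin\pi z\sin\pi z'}{\cos\pi(k+\delta)\cos\pi(k-\delta)}.
\]
This function decays exponentially in vertical strips, so that $T[f]$ has the
continuous kernel
\[
T[f](r,r')=\frac1{4\pi i}\int_{i\Rb}f(k)\,
\frac{\varphi_k(r)\varphi_k(r')}{c(k)c(-k)}\,dk.
\]
We evaluate it by the Christoffel-Darboux method, starting from the known difference
equation (cf.\ \cite{neretin})
\begin{equation}\label{rec}
\eta\,\varphi_k=\mu(k)(\varphi_{k+1}-\varphi_k)+\mu(-k)(\varphi_{k-1}-\varphi_k),
\qquad \mu(k)=\frac{(u+k)(v+k)}{2k(2k+1)}.
\end{equation}
To verify it, put $e_n(k)=(v+k)_n(v-k)_n$ and note that
\[
\mu(k)\bigl(e_n(k+1)-e_n(k)\bigr)=-n\,e_{n-1}(k)\,\frac{(u+k)(v+n-1+k)}{2k}.
\]
Adding the same expression at $-k$ gives $-n(\alpha+n)e_{n-1}(k)$, and summing the
hypergeometric series gives \eqref{rec}.

The function
\[
\omega(k)=\frac{\mu(k)}{c(k)c(-k)}
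=\Gamma\br{u+k+1,v+k+1,u-k,v-k}{1+\alpha,1+\alpha,2k+2,-2k}
\]
satisfies $\omega(-1-k)=\omega(k)$. Hence
\[
\Lambda(k)=\omega(k)\bigl(\varphi_{k+1}(r)\varphi_k(r')-\varphi_k(r)\varphi_{k+1}(r')\bigr)
\]
satisfies $\Lambda(-1-k)=-\Lambda(k)$. It is holomorphic and of polynomial growth in
the strip $-1\le\re k\le0$. By \eqref{rec},
\[
(\eta-\eta')\,T[f](r,r')=\frac1{4\pi i}\int_{i\Rb}f(k)\bigl(\Lambda(k)-\Lambda(k-1)\bigr)dk.
\]
As $f$ is $1$-periodic, the right side is half the sum of residues of $f\Lambda$ in the
strip. The poles of $f$ there are $-\frac12\pm\delta$, with residues
$\pm\sin\pi z\sin\pi z'/(\pi\sin2\pi\delta)$, and they contribute equally. Using
$\Gamma(1+2\delta)\Gamma(1-2\delta)=2\pi\delta/\sin2\pi\delta$, we get
\begin{equation}\label{cd}
T[f](r,r')=\frac{\lambda(1+\alpha)}{2\delta}\cdot
\frac{\varphi_{1/2+\delta}(r)\varphi_{1/2-\delta}(r')
-\varphi_{1/2-\delta}(r)\varphi_{1/2+\delta}(r')}{\eta-\eta'}.
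\end{equation}
Finally, Gauss' contiguous relation
\[
F(a+1,b;\alpha+1;\xi)=F(a,b;\alpha;\xi)
+\frac{b(\alpha-a)}{\alpha(\alpha+1)}\,\xi\,F(a+1,b+1;\alpha+2;\xi)
\]
shows that $\varphi_{1/2\pm\delta}=x^{1/4}(1-x)^{-1/2}(A-\beta_\pm B)$, where
\[
\beta_+=\frac{(z'+w)(z'+w')}{\alpha(\alpha+1)},\qquad
\beta_-=\frac{(z+w)(z+w')}{\alpha(\alpha+1)},\qquad
\beta_--\beta_+=\frac{2\delta}{1+\alpha}.
\]
Since $\eta-\eta'=(x-x')/((1-x)(1-x'))$, the right side of \eqref{cd} equals
$K(x,x')\bigl(\frac{dx}{dr}\frac{dx'}{dr'}\bigr)^{1/2}$.
\end{proof}

\section{Rational symbols}\label{srat}

Let $a_1,\ldots,a_n,b_1,\ldots,b_n$ be distinct positive numbers outside $Y_0$. We
replace $g$ by a rational function and set
\[
\gamma(k)=\prod_{j=1}^n\frac{k+a_j}{k+b_j},\qquad
D_\gamma=\det\nolimits_{L^2(0,\ell)}\bigl(P\,T[\gamma(k)\gamma(-k)]\,P\bigr).
\]

\subsection{Wronskian formula}

\begin{lem}\label{wron}
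We have
\[
D_\gamma=\det\left[\frac{W(\chi_{b_j},\varphi_{a_i})(\ell)}{2b_jc(b_j)\,(a_i^2-b_j^2)}\right]
\bigg/\det\left[\frac1{a_i^2-b_j^2}\right].
\]
\end{lem}

\begin{proof}
For $a\ne b$, the differential equation and the behavior at $r=0$ give
\begin{equation}\label{ints}
\int_0^r\varphi_b\varphi_a=\frac{W(\varphi_b,\varphi_a)(r)}{a^2-b^2},\qquad
\int_0^r\chi_b\varphi_a=\frac{W(\chi_b,\varphi_a)(r)-2b\,c(b)}{a^2-b^2}.
\end{equation}
On $L^2(0,\ell)$, write $R_b$ as the rank one kernel
$\varphi_b(r)\chi_b(r')/(2b\,c(b))$ plus a remainder $Q_b$; note that
$\chi_b\in L^2(0,\ell)$ because $\alpha<1$. The operator $Q_b$ is trace class. Its
kernel vanishes for $r<r'$ and equals
$(\chi_b(r)\varphi_b(r')-\varphi_b(r)\chi_b(r'))/(2b\,c(b))$ for $r>r'$. By
\eqref{ints},
\[
Q_b\varphi_a=\frac{\varphi_b-\varphi_a}{a^2-b^2}.
\]

Expand $\gamma(k)\gamma(-k)=1+\sum_j\epsilon_j/(b_j^2-k^2)$ and put
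$Q=\sum_j\epsilon_jQ_{b_j}$. This is a trace class Volterra operator, so $1+Q$ is
invertible and has determinant $1$. Consequently
\[
D_\gamma=\det\left[\delta_{ij}+\frac1{2b_jc(b_j)}\int_0^\ell\xi_i\,\chi_{b_j}\right],
\qquad \xi_i=\epsilon_i(1+Q)^{-1}\varphi_{b_i}.
\]
Because $\gamma(k)\gamma(-k)$ vanishes at $k=a_i$, we have
$(1+Q)\varphi_{a_i}=\sum_j\epsilon_j\varphi_{b_j}/(a_i^2-b_j^2)$, that is,
$\varphi_{a_i}=\sum_j\xi_j/(a_i^2-b_j^2)$. It remains to multiply the last matrix on
the left by $[1/(a_i^2-b_j^2)]$ and to use the second formula in \eqref{ints}.
\end{proof}

\subsection{Expansion in $q$}

Given a countable set $Y$ in a half-plane $\re y\ge\varepsilon>0$ and numbers
$\varrho_y$, $y\in Y$, consider the sum over finite subsets
\begin{equation}\label{tau}
\sum_{I\subset Y}\ \prod_{y\in I}\bigl(-\varrho_y\,q^{2y}\bigr)\,
\det\left[\frac1{y+y'}\right]_{y,y'\in I}.
\end{equation}
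For finite $Y$, it equals $\det[\delta_{yy'}-\varrho_yq^{2y}/(y+y')]$. In general,
Hadamard's inequality bounds the sum of moduli of the terms with $|I|=m$ by
\begin{equation}\label{had}
\frac{m^{m/2}}{m!}\Bigl(\frac1{2\varepsilon}\sum\nolimits_{y}|\varrho_y|\,q^{2\re y}\Bigr)^m.
\end{equation}
In particular, \eqref{tau} converges absolutely for $0<q<1$ if the $\varrho_y$ are
bounded and $Y$ lies in finitely many progressions $y_0+\Zb_{\ge0}$. When $Y$ and
$\varrho_y$ are the poles, all simple, and the residues of a function $\Sigma(k)$ in
$\re k>0$, we denote \eqref{tau} by $\tau[\Sigma]$.

\begin{prop}\label{rat}
Let $S_\gamma(k)=S(k)\gamma(k)/\gamma(-k)$. Then
\[
\tau[S]\,D_\gamma=E_\gamma\,q^{\sum_j(b_j-a_j)}\,\tau[S_\gamma],
\]
where
\begin{equation}\label{E}
E_\gamma=\prod_j\frac{c(a_j)}{2b_jc(b_j)}\cdot
\frac{\prod_{i,j}(a_i+b_j)}{\prod_{i<j}(a_i+a_j)(b_i+b_j)}.
\end{equation}
\end{prop}

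\begin{proof}
For fixed $a$ with $2a\notin\Zb$, consider the power series in $q$
\[
J(a,b)=q^{-a-b}\,\frac{W(\chi_b,\chi_a)(\ell)}{b^2-a^2}.
\]
Its coefficients are rational in $b$ and vanish at infinity. There is no pole at $b=a$.
The residue at $b=-a$ is $1$, since $W(\chi_{-a},\chi_a)=-2a$. The residue at
$b=-y\in-Y_0$ is $\rho_yq^{2y}J(a,y)$ by \eqref{reschi}. Hence
\[
J(a,b)=\frac1{a+b}+\sum_{y\in Y_0}\frac{\rho_yq^{2y}}{y+b}\,J(a,y).
\]
By \eqref{conn}, we have $W(\chi_b,\varphi_a)(\ell)=c(a)q^{b-a}(b^2-a^2)H(a,b)$, where
$H(a,b)=J(-a,b)+S(a)q^{2a}J(a,b)$. This function satisfies
\begin{equation}\label{march}
H(a,b)=\frac1{b-a}+\frac{S(a)q^{2a}}{a+b}+\sum_{y\in Y_0}\frac{\rho_yq^{2y}}{y+b}\,H(a,y).
\end{equation}
In view of Lemma~\ref{wron} and Cauchy's formula for $\det[1/(a_i-b_j)]$ and
$\det[1/(a_i^2-b_j^2)]$, it suffices to prove that
\begin{equation}\label{goal}
\tau[S]\,\det[H(a_i,b_j)]=\det\left[\frac1{b_j-a_i}\right]\tau[S_\gamma].
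\end{equation}

Regard the $q^{2a_i}$ as independent variables. Both sides of \eqref{goal} are
polynomials in them, whose coefficients are power series in $q$ converging for $|q|<1$.
We may thus work modulo $q^{m+1}$ for arbitrary $m$, and replace $Y_0$ by the finite set
$Y'=\{\frac12,1,\ldots,\frac m2\}$. On the space with basis $1/(k+p)$,
$p\in Y'\cup\{b_j\}$, define the functionals
\[
L_y(h)=\Res_{k=-y}h-\rho_yq^{2y}h(y),\qquad L_a(h)=h(-a)+S(a)q^{2a}h(a),
\]
for $y\in Y'$ and $a\in\{a_i\}$. We compute the determinant $\Delta$ of their matrix in
two ways.

First, by \eqref{march}, the functional $L_a-\sum_yH(a,y)L_y$ vanishes on $1/(k+p)$ for
$p\in Y'$ and takes the value $H(a,b_j)$ for $p=b_j$. So $\Delta$ is the left side of
\eqref{goal}.

Second, the functions $\gamma(k)/(k+p)$, $p\in Y'\cup\{a_i\}$, form another basis of
the same space. Let $\varrho_p$ be the residue of $S_\gamma$ at $p$, so that
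$\varrho_y=\rho_y\gamma(y)/\gamma(-y)$ and $\varrho_a=-S(a)\gamma(a)/\gamma'(-a)$. For
$p,p'\in Y'\cup\{a_i\}$ we find
\[
L_p\left(\frac{\gamma(k)}{k+p'}\right)
=n_p\left(\delta_{pp'}-\frac{\varrho_p\,q^{2p}}{p+p'}\right),\qquad
n_y=\gamma(-y),\quad n_a=\gamma'(-a).
\]
So $\Delta$ is a constant multiple of $\tau[S_\gamma]$. Setting $q$ and all $q^{2a_i}$
to zero in the first basis shows that the constant is $\det[1/(b_j-a_i)]$.
\end{proof}

\section{Exact formula}\label{sexact}

Put $\tilde S(k)=S(k)g(k)/g(-k)$. Under \eqref{R}, its poles in $\re k>0$ are simple
and lie in
\[
Y=Y_0\cup\bigl(\hf+s+\Zb_{\ge0}\bigr)\cup\bigl(\hf-s+\Zb_{\ge0}\bigr).
\]
For $y=n/2\in Y_0$, the residues of $S$ and $\tilde S$ are
\begin{equation}\label{res1}
\rho_y=\frac{(-1)^{n+1}4^n(u-y)_n(v-y)_n}{2\,n!\,(n-1)!},\qquad
\tilde\rho_y=\rho_y\prod_\pm\frac{(\frac12\pm\delta-y)_n}{(\frac12\pm s-y)_n}.
\end{equation}
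For $y=\frac12+s+n$, the residue of $\tilde S$ is
\begin{multline}\label{res2}
\tilde\rho_y=\frac{(-1)^{n+1}16^y}{n!^2}\,\Gamma\br{-2y,\,-2s-n}{2y,\,1+2s+n}\\
\times\Gamma\br{1+n+z,1+n+z',1+n+2s+w,1+n+2s+w'}{-n-z,\,-n-z',\,w-n,\,w'-n}.
\end{multline}
The residue at $\frac12-s+n$ follows by $s\mapsto-s$ at fixed $\delta,u,v$, that is, by
$(z,z',w,w')\mapsto(-z',-z,w+2s,w'+2s)$.

For complex parameters we define $\tau[S]$ and $\tau[\tilde S]$ by \eqref{tau} with the
coefficients \eqref{res1}--\eqref{res2}. In addition to \eqref{C}, we impose
\begin{equation}\label{A}
|\re(z+z')|<1,\qquad \pm z,\ \pm z',\ w,\ w',\ z+z'+w,\ z+z'+w'\notin\Zb_{<0}.\tag{A}
\end{equation}
Under these conditions, the following constant is holomorphic and nonzero:
\begin{equation}\label{const}
C=G\br{1-z,1+z,1-z',1+z',1+w,1+w',1+z+z'+w,1+z+z'+w'}
{1-z-z',1+z+z',1+z+w,1+z+w',1+z'+w,1+z'+w'}.
\end{equation}

\begin{thm}\label{exact}
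Assume \eqref{C}, \eqref{A} and $z+z'\ne0$. Then for all $t\in(0,1)$, with $q$ given by
\eqref{q},
\begin{equation}\label{ex}
\tau[S]\,D(t)=C\,(4q)^{zz'}\,\tau[\tilde S].
\end{equation}
\end{thm}

\begin{proof}
Assume first \eqref{R}, and apply Proposition~\ref{rat} to
\[
\gamma_N(k)=\frac{g(k)}{g(k+N)}\cdot\frac{k+N-s^2}{k+N-\delta^2},\qquad N=1,2,\ldots
\]
Here the $a_j$ are $N-s^2$ and $\frac12\pm s+n$ with $0\le n<N$, and the $b_j$ are the
same numbers with $\delta$ in place of $s$. They are admissible since
$0<\delta<s<\frac14$, and $\sum(b_j-a_j)=s^2-\delta^2=zz'$. We let $N\to\infty$ in each
factor.

(1) By Stirling's formula, $g(k)=1+(\delta^2-s^2)/k+O(k^{-2})$ in $\re k\ge0$. The last
factor of $\gamma_N$ is chosen to cancel the first correction in $g(k+N)$, so that
$\gamma_N(k)=g(k)(1+O(|k+N|^{-2}))$ uniformly in $\re k\ge0$. Therefore
\[
h_N(k):=\gamma_N(k)\gamma_N(-k)-g(k)g(-k)\quad\text{obeys}\quad
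|h_N(i\kappa)|\le\frac{M}{N^2+\kappa^2},
\]
with $M$ independent of $N$. Thus $T[h_N]=R_N^{1/2}XR_N^{1/2}$ with $\|X\|\le M$, and
the trace norm of $PT[h_N]P$ is at most $M\operatorname{tr}PR_NP$. By
Lemma~\ref{green} and Proposition~\ref{diag}, $D_{\gamma_N}\to D(t)$.

(2) The poles of $S_{\gamma_N}$ in $\re k>0$ belong to the discrete set
\[
Z=\Zb+\{0,\hf,\hf\pm s,\hf\pm\delta,-s^2\}.
\]
Compute their residues as integrals over circles of a fixed small radius, which stay at
a fixed distance from $Z$. On these circles $S$ is bounded by \eqref{S}, and the linear
fractions in $\gamma_N(k)/\gamma_N(-k)$ are bounded. So are $g(\pm k)$, $g(N\pm k)$ and
their reciprocals, by Stirling's formula in the right half-plane and by \eqref{g} in
the left one. Hence the residues are bounded uniformly in $N$. On each fixed circle
$S_{\gamma_N}\to\tilde S$ uniformly. By \eqref{had} and dominated convergence,
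$\tau[S_{\gamma_N}]\to\tau[\tilde S]$.

(3) The explicit product $E_{\gamma_N}$ tends to $4^{zz'}C$; see Appendix~A.

This proves \eqref{ex} under \eqref{R}. The parameters allowed in the theorem form a
convex open subset of $\Cb^4$ with a locally finite family of complex hyperplanes
removed. This domain is connected and contains the open subset \eqref{R} of $\Rb^4$.
The coefficients \eqref{res1}--\eqref{res2} are holomorphic on it. They are also
bounded in $y$, locally uniformly in the parameters: by \eqref{S} and \eqref{g}, each
of $S$ and $\tilde S$ is a $1$-periodic function with simple poles, multiplied by a
function that is holomorphic for large $\re k$ and tends to $1$ there. By \eqref{had},
both sides of \eqref{ex} are holomorphic on the whole domain, and so they agree on it.
\end{proof}

\section{Behavior near $t=1$}\label{smain}

The hypotheses of \cite[Proposition~7]{L} are \eqref{C}, $0\le\re(z+z')<1$ and
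$z,z',w,w',z+z'+w,z+z'+w'\notin\Zb$. They imply \eqref{A}, so the next theorem contains
that proposition and \cite[Conjecture~8]{L}.

\begin{thm}\label{main}
Assume \eqref{C} and \eqref{A}, and let $C$ be given by \eqref{const}.
\begin{enumerate}
\item If $z+z'=2s\ne0$, then as $t\to1$,
\begin{multline}\label{as1}
D(t)=C(1-t)^{zz'}\Bigl[1+a^0(1-t)-a^+(1-t)^{1+z+z'}\\
-a^-(1-t)^{1-z-z'}+O\bigl((1-t)^{2-|\re(z+z')|}\bigr)\Bigr],
\end{multline}
locally uniformly in the parameters, where
\begin{align*}
a^0&=\frac{zz'\bigl((z+z'+w)(z+z'+w')+ww'\bigr)}{(z+z')^2},\\
a^\pm&=\Gamma\br{\mp2s,\mp2s,1\pm z,1\pm z',1+w+s\pm s,1+w'+s\pm s}
{2\pm2s,2\pm2s,\mp z,\mp z',w+s\mp s,w'+s\mp s}.
\end{align*}
\item If $z+z'=0$, then for every $\varepsilon>0$, as $t\to1$,
\begin{multline}\label{as2}
D(t)=C(1-t)^{-z^2}\Bigl[1+z^2ww'(1-t)(\Omega^2+2\Omega+3)\\
+z^2(w+w')(1-t)(\Omega+1)+O\bigl((1-t)^{2-\varepsilon}\bigr)\Bigr].
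\end{multline}
Here $\Omega=1-a'-\ln(1-t)$ and, with $\psi=\Gamma'/\Gamma$,
\[
a'=\psi(1+z)+\psi(1-z)+\psi(1+w)+\psi(1+w')-4\psi(1).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $p=u-\frac12=s+w$ and $p'=v-\frac12=s+w'$, so that $a^0=zz'(s^2+pp')/(2s^2)$.

(1) In the series $\tau[\tilde S]$, keep the empty set and the singletons
$\{\frac12\}$, $\{\frac12\pm s\}$. Every other term carries a power of $q$ whose real
part is at least $2-2|\re s|$. By absolute convergence at $q=\frac12$, these terms sum
to $O(q^{2-2|\re s|})$, locally uniformly in the parameters. The same reasoning applies
to $\tau[S]$. Using \eqref{res1} with $n=1$ and \eqref{res2} with $n=0$, we obtain
\begin{align*}
\tau[S]&=1-2pp'q+O(q^2),\\
\tau[\tilde S]&=1-2pp'\,\frac{\delta^2}{s^2}\,q-a^+(4q)^{1+2s}-a^-(4q)^{1-2s}
+O\bigl(q^{2-2|\re s|}\bigr).
\end{align*}
Substituting into \eqref{ex} and using $4q=(1-t)(1+q)^2$ gives \eqref{as1}.

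(2) Vary $s$ near $0$, keeping $\delta,p,p'$ and $a'$ fixed; conditions \eqref{C} and
\eqref{A} remain valid. The recursion for $\Gamma$ gives
\[
a^\pm=\frac{zz'(p\mp s)(p'\mp s)}{4s^2(1\pm2s)^2}\;
\Gamma\br{1\mp2s,1\mp2s}{1\pm2s,1\pm2s}
\prod_{b=\delta,-\delta,p,p'}\frac{\Gamma(1+b\pm s)}{\Gamma(1+b\mp s)},
\]
and the gamma factors together equal $\exp(\pm2sa'+O(s^3))$. For fixed $t$ it follows
that
\[
a^\pm(1-t)^{\pm2s}=\frac{zz'(p\mp s)(p'\mp s)}{4s^2}
\Bigl[1\mp2s(\Omega+1)+2s^2(\Omega^2+2\Omega+3)+O(s^3)\Bigr],
\]
whence
\[
a^0-\sum_\pm a^\pm(1-t)^{\pm2s}
=-zz'\bigl[pp'(\Omega^2+2\Omega+3)+(p+p')(\Omega+1)\bigr]+O(s).
\]
Thus the explicit terms in the bracket of \eqref{as1} have a removable singularity at
$s=0$, where they become the explicit terms of \eqref{as2}. The remainder in the
bracket is therefore holomorphic in $s$ near $0$. For small $\varepsilon$, it is
$O((1-t)^{2-\varepsilon})$ uniformly on the circle $|s|=\varepsilon/2$ by part (1).
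The maximum principle gives the same bound at $s=0$.
\end{proof}

\begin{eg}
As a check, take $z=w$, $z'=w'$ and $z+z'=\frac12$. It is shown in \cite[Section~9]{L}
that then $D(t)=\bigl[2(1-t)^{1/4}/(1+\sqrt{1-t}\,)\bigr]^{4zz'}$. The binomial series
gives $a^-=4zz'$ and $a^0=2zz'(1+4zz')$, in agreement with Theorem~\ref{main}.
\end{eg}

\section*{Appendix A}

We show that $E_{\gamma_N}\to4^{zz'}C$ under \eqref{R}. Let
$\gamma^\circ(k)=g(k)/g(k+N)$, $a=N-s^2$ and $b=N-\delta^2$. By \eqref{E},
\[
\frac{E_{\gamma_N}}{E_{\gamma^\circ}}=\frac{(a+b)\,c(a)}{2b\,c(b)}\cdot
\frac{\gamma^\circ(b)}{\gamma^\circ(a)}\longrightarrow1,
\]
because $c(k)\sim\mathrm{const}\cdot k^{-\alpha-1/2}$ and $g(k)\to1$ as $k\to+\infty$.

For $\gamma^\circ$ we have $\sum a_j=\sum b_j$, so that
\[
\prod_j\frac{c(a_j)}{2b_jc(b_j)}
=\prod_j\Gamma\br{2a_j,u+b_j,v+b_j}{2b_j+1,u+a_j,v+a_j}.
\]
With $m,n$ running over $0,\ldots,N-1$, the relation $G(p+1)=\Gamma(p)G(p)$ gives
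\[
\prod_n\Gamma(p+n)=\frac{G(p+N)}{G(p)},\qquad
\prod_{m,n}(p+m+n)=\frac{G(p)G(p+2N)}{G(p+N)^2}.
\]
Since $\prod_{m<n}(p+m+n)=\prod_n\Gamma(p+2n)/\Gamma(p+n)$, it also gives
\[
\frac{\prod_n\Gamma(p+2n)}{\prod_{m<n}(p+m+n)}=\frac{G(p+N)}{G(p)},\qquad
\frac{\prod_n\Gamma(p+2n+1)^{-1}}{\prod_{m<n}(p+m+n)}=\frac{G(p+N)}{G(p+2N)}.
\]
The first of these four formulas handles the factors containing $u$ and $v$. The second
handles the sums $a_i+b_j$ (with $p=1\pm z,1\pm z'$), and the sums $a_i+a_j$ and
$b_i+b_j$ taken from different progressions (with $p=1$). The third and fourth account
for the remaining factors, with $p=1\pm2s$ and $p=1\pm2\delta$ respectively. The Barnes
functions independent of $N$ combine to $C$. In terms of
$\Phi_x(\theta)=G(x+\theta)G(x-\theta)/G(x)^2$, the result is
\[
\frac{E_{\gamma^\circ}}{C}=
\frac{\Phi_{1+N}(2s)\,\Phi_{1+N}(2\delta)}{\Phi_{1+N}(z)^2\,\Phi_{1+N}(z')^2}\cdot
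\frac{\Phi_{1+2N}(z)\,\Phi_{1+2N}(z')}{\Phi_{1+2N}(2\delta)}\cdot
\prod_{p=u,v}\frac{\Phi_{p+1/2+N}(\delta)}{\Phi_{p+1/2+N}(s)}.
\]
As $x\to+\infty$, one has $(\ln G)''(x)=\ln x+o(1)$, and hence
$\Phi_x(\theta)\sim x^{\theta^2}$. Since $z^2+z'^2=2s^2+2\delta^2$, the three factors
behave as $1$, $(2N)^{2zz'}$ and $N^{-2zz'}$. Their product tends to $4^{zz'}$.

\end{document}
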